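\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\F}{\mathbb F}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Linear magnetic-field dependence of the localization length
in Anderson strips and bars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the weak-field behavior of the localization length $\xi(B)$ of the
Anderson model on a strip or bar of any finite cross section, at any
strength of disorder. We prove that $1/\xi(B)=1/\xi(0)-c|B|+o(B)$ and
express $c$ exactly through the antiresonances of the zero-field system.
The slope is strictly positive if at least two channels can be open. A weak
field then always increases $\xi$, and does so with a cusp rather than
quadratically. Spin-orbit scattering obeys the same law. The slopes are not
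universal, but the slope for isotropic spin-orbit scattering is exactly
twice that for the corresponding random magnetic field.
\end{abstract}
\maketitle

The localization length $\xi$ of a thick, weakly disordered wire doubles
when time-reversal symmetry is fully broken \cite{EfL}. Lerner and Imry
\cite{LI} followed this effect in any dimension by switching from the
orthogonal to the unitary $\beta$ function at the magnetic length $\ell_H$.
They found a universal increase of $\xi$ in quasi 1D and a non-universal one
for $d\ge2$. Their argument rests on a scaling ansatz and on perturbative
$\beta$ functions, and it leaves the weak-field correction undetermined.
Later work has not produced a single picture of this correction. Kolesnikov
and Efetov \cite{KE} predicted that the far tails of averaged wave functions
acquire the unitary length in an arbitrarily weak field, while simulations
showed one smoothly varying length \cite{SB}. Self-consistent theory
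\cite{Bou}, and a $\sigma$-model calculation of a length defined by spectral
determinants \cite{KM}, give $\delta\xi\propto B^2$. In the directed-path
approximation, on the other hand, the mean logarithm of the amplitude of a
finite hop grows as $|B|$ \cite{NSS}, and fractional powers of $B$ have been
proposed for the infinite plane \cite{IS}. Exact Lyapunov spectra are known
for isotropic models within one symmetry class (see \cite{Gr} for a recent
example). For the Anderson model itself, the general theory of random matrix
products gives H\"older continuity in a parameter \cite{LP}, but neither the
power nor the sign of the effect.

Here we determine the power, the sign and the coefficient, both for a
magnetic field and for spin-orbit scattering. We use no scaling hypothesis,
no expansion in the disorder and no restriction to directed paths.

Consider the bar $\mathbb Z\times S$, with sites $x=(n,a)$. The cross
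section $S$ is a connected graph of $N\ge2$ sites. The Hamiltonian is
\begin{equation}
H_{xx}=V_x,\qquad H_{xy}=\exp(\e\alpha_{xy})\quad\text{for neighbors }x,y .
\end{equation}
The $V_x$ are independent. Their common density $\rho$ has bounded
variation, is positive on a bounded open interval $I$, and vanishes
elsewhere; the box distribution is an example. The numbers
$\alpha_{xy}=-\alpha_{yx}$ are purely imaginary elements of $\F$, where
$\F=\mathbb C$ for a magnetic field ($\e\propto B$) and $\F=\mathbb H$, the
quaternions, for spin-orbit scattering. We assign to slice $n$ its internal
bonds and its bonds to slice $n-1$. The $\alpha$'s are bounded, independent
of $V$, and independent and identically distributed from slice to slice.
They may be non-random, as for a uniform field. The sum of $\alpha_{xy}$
around a loop will be called its flux.

Let $h_n$ be the hopping matrix within slice $n$, and let $u_n=H_{n-1,n}$,
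which is diagonal. For a solution of $H\psi=E\psi$, the vectors
$\Psi_n=(u_{n+1}\psi_{n+1},\psi_n)$ obey $\Psi_n=T_n\Psi_{n-1}$, with
\begin{equation}
T_n(\e)=\begin{pmatrix}(E-h_n-V_n)u_n^\dagger&-u_n^\dagger\\
u_n^\dagger&0\end{pmatrix},\qquad
T_n^\dagger JT_n=J\equiv\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
Let $\gamma_1\ge\dots\ge\gamma_N\ge0$ be the Lyapunov exponents, a Kramers
pair being counted once, and let $s_k=\gamma_1+\dots+\gamma_k$. Then
\begin{equation}\label{xi}
1/\xi=\gamma_N=s_N-s_{N-1}.
\end{equation}

At $\e=0$ the exponents are distinct and positive (see below). Let $X_n$ and
$U_n$ be orthonormal $2N\times k$ frames for the values at $n$ of the $k$
solutions which decay fastest towards $-\infty$ and $+\infty$, respectively.
The plane $X_n$ depends only on slices $\le n$, and $U_n$ only on slices
$>n$. For $k=N-1$ put
\begin{equation}
D=\det(U_0^TJX_0).
\end{equation}
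We call a configuration with $D=0$ an {\it antiresonance}, because minors of
order $N-1$ of the transfer matrix are the numerators of the Green function
across a segment. At a simple zero, the left and right null vectors of
$U_0^TJX_0$ select two real solutions, $\psi^+$ in $U_0$ and $\psi^-$ in
$X_0$. Up to a non-vanishing factor, $D$ is an affine function of any one
potential $V_x$. We denote its root by $V_x^*$. Our result is the following.

{\it For every energy $E$, as $\e\to0$,}
\begin{equation}\label{main}
\frac1{\xi(\e)}=\frac1{\xi(0)}-c\,|\e|+o(\e),\qquad
c=\pi\sum_{a\in S}\left\langle\rho(V_{0a}^*)\,
\frac{\bigl|\sum_{x,y}\psi^+(x)\,\alpha_{xy}\,\psi^-(y)\bigr|}
{\sum_x|\psi^+(x)\psi^-(x)|}\right\rangle<\infty .
\end{equation}
{\it In the $a$th term $V_{0a}$ is set to $V_{0a}^*$ and everything else is
averaged; configurations with no simple root contribute zero. Suppose further
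that two channels can be open, i.e.\ that for some diagonal matrix $v$ with
entries in $I$, the zero-field matrix $E-h-v$ has at least two eigenvalues
in $(-2,2)$. Then $c>0$ if and only if some loop has non-zero flux with
positive probability.}

For bars cut from the $d$-dimensional cubic lattice, $d\ge2$, the channel
condition holds at every energy in the interior of the bulk spectrum once
the bar is wide enough.

The mechanism is the one found by Nguyen, Spivak and Shklovskii for a single
hop \cite{NSS}. A real amplitude $D$ passes through zero with finite
probability density, and the field replaces $\ln|D|$ by $\ln|D+i\e D'|$. The
difficulty is that the length must be sent to infinity before $\e\to0$. We
handle this with an exact identity in which only one slice is varied. The
difference that appears is analogous to Goldie's formula for power-law tails
\cite{Gol}. Related singularities of Lyapunov exponents are known for
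positive $2\times2$ matrices \cite{DH}.

The proof has five steps. Throughout, $k=N-1$ or $N$, and the constants $C$
do not depend on $\e$. We write $\vol K$ for the product of the singular
values of a matrix $K$ over $\F$, and $|\det K|=\vol K$ if $K$ is square. A
frame $X$ is isotropic if $X^\dagger JX=0$. The frames $X_n$ and $U_n$ are
isotropic, and every $T_n(\e)$ preserves this property.

\medskip
(i) {\it At $\e=0$, a product of sufficiently many $T_n$ has a compactly
supported, H\"older continuous density on ${\rm Sp}(2N,\mathbb R)$.}

Statements of this type are known for strips \cite{BL}; we prove the form
needed here. Let $g=T_m\cdots T_1$ with $m=2N^2+1$. Identify the Lie algebra
with the quadratic forms on the space of solutions. The derivative of $g$
with respect to $V_x$ is then the form $-\psi(x)^2$. For a potential $v$
independent of $n$,
\[
\psi(n,a)=\sum_\mu\varphi_\mu(a)
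\bigl(c_{\mu+}z_\mu^n+c_{\mu-}z_\mu^{-n}\bigr),
\]
where $\varphi_\mu$ is the eigenvector of $E-h-v$ with eigenvalue
$z_\mu+1/z_\mu$. Take $v$ large and generic. The products
$z_\mu^{\pm1}z_\nu^{\pm1}$ are then distinct, apart from
$z_\mu z_\mu^{-1}=1$, and the matrix $\varphi_\mu(a)^2$ is close to the
identity. Also $\varphi_\mu(a)\ne0$: to leading order it is the sum of
$\prod_b(v_\mu-v_b)^{-1}$ over shortest paths from site $\mu$ to $a$.
Inverting a Vandermonde matrix in $n$, we see that the $\psi(n,a)^2$ span
all quadratic forms. Hence some maximal Jacobian minor $\Delta(V)$ of the
map $V\mapsto g$ is a non-zero polynomial, even when restricted to
$n$-independent potentials.

Cut off smoothly the region $|\Delta|<\tau$, whose probability is at most
$C\tau^\kappa$ for some $\kappa>0$. Elsewhere a right-invariant vector field
on the group lifts to a rational vector field in $V$ with denominator
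$\Delta$. Integration by parts shows that a left translation of size $t$
changes the law of $g$ by at most $C(\tau^\kappa+t\tau^{-2})$ in total
variation. Optimizing in $\tau$ gives a positive power of $t$. By Sobolev
embedding, $g$ has a density in $L^r$ for some $r>1$. By Young's inequality
some convolution power is bounded, and one more convolution makes it
H\"older continuous. This proves (i).

Consequently $X_0$ and $U_0$ have H\"older densities on the manifold of real
isotropic $k$-planes. Also $\gamma_1>\dots>\gamma_N>0$ at $\e=0$, since
independent, identically distributed bounded matrices which generate a
Zariski-dense semigroup of ${\rm Sp}(2N,\mathbb R)$ have a simple Lyapunov
spectrum \cite{GM}.

For a H\"older probability density $p$ on that manifold, with $U$
orthonormal, define
\begin{equation}
\Phi_k(X)=\int dU\,p(U)\ln|\det U^TJX| .
\end{equation}

(ii) {\it $\Phi_k$ is bounded and Lipschitz on compact sets of isotropic
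frames over $\F$. If $X(\e)=X+\e Y+o(\e)$ is isotropic, with $X$ real and
$Y$ imaginary, then}
\begin{subequations}\label{cusp}
\begin{align}
\Phi_N(X(\e))-\Phi_N(X)&=o(\e),\label{cuspN}\\
\Phi_{N-1}(X(\e))-\Phi_{N-1}(X)&=\pi|\e|\int dU\,p(U)\,
\delta(\det U^TJX)\,\bigl|\tr[\adj(U^TJX)\,U^TJY]\bigr|+o(\e).
\label{cuspM}
\end{align}
\end{subequations}
Here and below, the $\delta$ function is carried by the simple zeros.

We use two estimates. First, a compactly supported H\"older function $f$ has
a bounded Cauchy transform (Plemelj--Privalov). Its logarithmic potential is
therefore Lipschitz in $z\in\F$, and
\begin{equation}\label{pot}
\int f(t)\ln|t-z|\,dt=\int f(t)\ln|t-{\rm Re}\,z|\,dt
+\pi f({\rm Re}\,z)\,|{\rm Im}\,z|+o(|{\rm Im}\,z|).
\end{equation}
Second, let $Q$ range over a bounded box of real symmetric $N\times N$
matrices. Then, uniformly in Hermitian $R$ and in $y\in\F^N$,
\begin{equation}\label{neg}
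\int dQ\,|\det(Q-R+iyy^\dagger)|^{-5/4}\le C|y|^{-1/2}.
\end{equation}
For $\F=\mathbb H$ we use here complex matrices of double size, with $i$ an
ordinary scalar, and take the square root of the modulus of their
determinant.

For $N=1$, Eq.~(\ref{neg}) follows by scaling. For $N>1$, order the indices
so that $y=(y_1,y')$ has $|y_1|\ge|y|/\sqrt N$, and let $(\mu,r)$ be the
first column of $Q-R$. Eliminate the first row and column. This gives the
factor $\zeta=\mu+i|y_1|^2$ times a determinant of the same form, with $y$
replaced by $(\mu y'-ry_1)/|\zeta|$. The new $R$ does not involve the
remaining block of $Q$. By induction, the integral over that block is at
most
\[
C|\zeta|^{-3/4}|\mu y'-ry_1|^{-1/2}
\le C|\mu|^{-3/4}|y_1|^{-1/2}|Q_{21}-q_0|^{-1/2},
\]
with $q_0$ independent of $Q_{21}$. Integrating over $Q_{21}$ and then over
the rest of the first column proves (\ref{neg}).

Let $\Lambda$ be a real isotropic $N$-plane and $\hat X$ one over $\F$.
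After a generic rotation $e^{\theta J}$, they and all nearby planes are
graphs of bounded matrices, a real symmetric $Q$ and a Hermitian $R$. Up to
smooth invertible factors, $\Lambda^TJ\hat X$ becomes $Q-R$. Finitely many
such charts cover all pairs.

For $k=N$, use a partition of unity and write $Q=Q_0+t\cdot1$ with $Q_0$
traceless. The $t$ integral is a sum of potentials (\ref{pot}), evaluated at
the eigenvalues of $R-Q_0$. It is thus Lipschitz in $R$. For real $R$ and
almost every $Q_0$ the eigenvalues are simple, and an imaginary perturbation
does not shift them in first order. Nor does it change the normalizing
determinant in first order. Dominated convergence gives (\ref{cuspN}).

For $k=N-1$, regard $U$ as the hyperplane with unit normal
$\chi\in\mathbb R^N$ in a real isotropic $N$-plane $\Lambda$. The invariant
integration over $U$ becomes one over $\Lambda$ and $\chi$. Put
$K=\Lambda^TJX$, and let $\eta\in\F^N$ be a unit vector orthogonal to its
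columns. Then
\begin{equation}\label{fac}
|\det U^TJX|=\vol K\;|\chi^T\eta| .
\end{equation}
Extend $X$ to an isotropic $N$-plane $\hat X$. In a chart, $K$ is equivalent
to the restriction of $Q-R$ to the orthogonal complement of a unit vector
$y$. Adding $iyy^\dagger$ does not change this restriction. Hence
$|\det(Q-R+iyy^\dagger)|\le C\vol K$, and (\ref{neg}) gives, uniformly in
orthonormal $X$,
\begin{equation}\label{volK}
\int d\Lambda\,(\vol K)^{-5/4}\le C .
\end{equation}

At fixed $\Lambda$, the integral $\int d\chi\,p\ln|\chi^T\eta|$ is uniformly
Lipschitz in $\eta$. To see this, extend $p$ from the sphere to
$\mathbb R^N$ by a smooth radial factor supported in a shell. Then integrate
first over a coordinate $\chi_a$ with $|\eta_a|\ge\frac12N^{-1/2}$, and use
(\ref{pot}). For real $\eta$ and an imaginary variation $\e\eta'$, the same
equation gives the increment
\[
\pi|\e|\int d\chi\,p\,\delta(\chi^T\eta)\,|\chi^T\eta'|+o(\e),
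\]
while $\vol K$ has no first-order variation. Along any path of orthonormal
frames, $\ln\vol K$ and $\eta$ change at a rate at most $C/\vol K$. So
(\ref{volK}) proves that $\Phi_{N-1}$ is bounded and Lipschitz. It also
makes the difference quotients uniformly integrable in $\Lambda$. We may
therefore integrate the increment over $\Lambda$, and by (\ref{fac}) the
result is (\ref{cuspM}).

\medskip
(iii) {\it For small $\e$ there is a stationary sequence of isotropic planes
$X_n(\e)=T_n(\e)X_{n-1}(\e)$, depending only on slices $\le n$, whose volume
grows at the rate $s_k(\e)$. Moreover $X_n(\e)=X_n+\e Y_n+o(\e)$ in
probability, where $Y_n$ is imaginary and is the sum of the first-order
contributions of the slices $\le n$.}

We follow Le Page's contraction method \cite{LP,BL}. Let $d(X,X')$ be the
norm of the difference of the orthogonal projectors. Let a real symplectic
$g$ have singular values $\sigma_1\ge\sigma_2\ge\dots$, and let $Z$ be an
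isotropic frame of its first $k$ right singular vectors. Writing the planes
as graphs over $Z$ gives, for orthonormal $X,X'$,
\[
\frac{d(gX,gX')}{d(X,X')}\le
\frac{\sigma_{k+1}/\sigma_k}{|\det Z^TX|\,|\det Z^TX'|}.
\]
Precede $g$ by an independent product $g_1$ as in (i). We have
$Z^Tg_1=(g_1^{-1}JZ)^TJ$, and the plane $g_1^{-1}JZ$ has a uniformly bounded
density. So (ii), with constant $p$, gives
$\langle\ln|\det Z^Tg_1X|\rangle\ge-C$ for every orthonormal isotropic $X$
over $\F$. Since the zero-field spectrum is simple, there is a length $l$
over which the mean logarithm of the ratio of distances is below $-1$,
uniformly in $X,X'$. This logarithm is bounded. Thus, for some small
$\beta>0$ and some $\theta<1$,
\begin{equation}\label{contr}
\bigl\langle d(T_l\cdots T_1X,\;T_l\cdots T_1X')^\beta\bigr\rangle
\le\theta\,d(X,X')^\beta .
\end{equation}
Switching on $\e$ changes the ratio by a factor $1+O(\e)$, so (\ref{contr})
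persists for small $\e$ with a slightly larger $\theta<1$.

It follows that $X_n(\e)=\lim_{L\to\infty}T_n\cdots T_{-L}X$ exists, and
that all isotropic initial planes have the same mean growth rate. This rate
is $s_k(\e)$. Indeed, for any product $g$ of the $T_n(\e)$,
\[
\sigma_1\cdots\sigma_k\,|\det Z^\dagger X|\le\vol(gX)
\le\sigma_1\cdots\sigma_k ,
\]
and $\langle\ln|\det Z^\dagger X|\rangle\ge-C$ by (ii) when $X$ is real and
uniformly distributed.

Stationarity and (\ref{contr}) give
$\langle d(X_0(\e),X_0)^\beta\rangle\le C|\e|^\beta$. Let $X^{(j)}(\e)$ be
the plane obtained by switching on $\e$ only in the last $jl$ slices. Then
\[
\bigl\langle d(X_0(\e),X^{(j)}(\e))^\beta\bigr\rangle
\le C\theta^j|\e|^\beta .
\]
Each $X^{(j)}$ is smooth in $\e$, with an imaginary derivative at zero. By
the last bound and Fatou's lemma, these derivatives converge almost surely
to a limit $Y_0$. Letting first $\e\to0$ and then $j\to\infty$ proves (iii).
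The same argument applied to $T_n^{-1}$ gives the corresponding statement
for $U_n$.

\medskip
(iv) {\it Equation (\ref{main}) holds.}

Now let $p$ be the zero-field density of $U_0$. We have
$U_1^TJT_1=(T_1^{-1}U_1)^TJ$ at $\e=0$. The frame $T_1^{-1}U_1$ spans $U_0$,
and the mean logarithm of its volume is $s_k(0)$. Hence
$\langle\Phi_k(T(0)X)\rangle=\Phi_k(X)+s_k(0)$ for every isotropic $X$ over
$\F$. On the other hand, with orthonormal frames $X_n(\e)$, step (iii) gives
$\langle\Phi_k(T_0(\e)X_{-1}(\e))\rangle
=\langle\Phi_k(X_0(\e))\rangle+s_k(\e)$. Subtracting, we obtain the exact
identity
\begin{equation}\label{id}
s_k(\e)-s_k(0)=\bigl\langle\Phi_k\bigl(T_0(\e)X_{-1}(\e)\bigr)
-\Phi_k\bigl(T_0(0)X_{-1}(\e)\bigr)\bigr\rangle .
\end{equation}
By (ii), the quantity being averaged is at most $C|\e|$ in modulus in every
sample. We may thus divide by $|\e|$ and take the limit under the average,
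using (iii) and (\ref{cusp}). In particular, $s_N(\e)-s_N(0)=o(\e)$.

Take $k=N-1$. At a simple zero of $D$ write $\adj(U_0^TJX_0)=b^-(b^+)^T$,
and normalize the solutions by $\Psi_0^-=X_0b^-$, $\Psi_0^+=U_0b^+$. A
variation of $T_n$ changes $D$ by $\Psi_n^{+T}J\,\delta T_n\Psi_{n-1}^-$.
Therefore $\partial D/\partial V_x=-\psi^+(x)\psi^-(x)$, and the
perturbation in slice $n$ contributes $-\e t_n$, where
\begin{equation}
t_n=\sum_{\text{bonds }xy\text{ of slice }n}\alpha_{xy}\,j_{xy},\qquad
j_{xy}=\psi^+(x)\psi^-(y)-\psi^+(y)\psi^-(x).
\end{equation}
Equations (\ref{xi}), (\ref{cuspM}) and (\ref{id}) give the expansion in
(\ref{main}), with
\begin{equation}\label{gold}
c=\pi\langle\delta(D)\,A_0\rangle,\qquad
A_n=\Bigl|\sum_{i\le n}t_i\Bigr|-\Bigl|\sum_{i<n}t_i\Bigr| .
\end{equation}
The average converges absolutely, since $|A_0|\le|t_0|\le C$ and
$\langle\delta(D)\rangle<\infty$ by (\ref{fac}) and (\ref{volK}).

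At a simple zero, $D$ has a non-zero gradient both in $U_0$ and in $X_0$.
These planes are independent and have densities, so the $\delta$ function
may be integrated over either of them. An event of zero probability which
concerns only one half of the bar is therefore also null for the weight
$\delta(D)$. This has two consequences.

First, the Oseledets growth rates hold under this weight. As $n\to+\infty$,
$\psi^+$ decays at least at the rate $\gamma_{N-1}$. The solution $\psi^-$
is $J$-orthogonal to $U_0$, so it grows at most at the rate
$\gamma_N<\gamma_{N-1}$. As $n\to-\infty$ the roles are exchanged. Thus
$M=\sum_nt_n$ and $W=\sum_x|\psi^+(x)\psi^-(x)|$ converge exponentially.

Second, the Jacobian in (i) is non-zero almost everywhere under this weight.
So $W>0$, and we may change variables from the planes to the potentials. For
any site $x$ and any $F\ge0$ this gives
\begin{equation}\label{palm}
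\bigl\langle\delta(D)\,|\psi^+(x)\psi^-(x)|\,F\bigr\rangle
=\bigl\langle\rho(V_x^*)\,F|_{V_x=V_x^*}\bigr\rangle .
\end{equation}
Summing over $x$ shows that the weight $\delta(D)W$ is invariant under
translations along the bar.

Put $w_n=W^{-1}\sum_a|\psi^+(n,a)\psi^-(n,a)|$. Then $\sum_nw_n=1$, while
$\sum_nA_n$ telescopes to $|M|$. Translation invariance gives
\begin{equation}\label{mass}
\frac c\pi=\sum_n\langle\delta(D)A_0w_n\rangle
=\sum_n\langle\delta(D)A_{-n}w_0\rangle
=\langle\delta(D)\,|M|\,w_0\rangle .
\end{equation}
By (\ref{palm}), this is the expression for $c$ in (\ref{main}).

\medskip
(v) {\it If two channels can be open, then $c=0$ only when all fluxes
vanish.}

The converse is immediate. The current $j_{xy}$ is conserved and decays
exponentially, so $M=0$ if $\alpha$ is a gradient. Since $M$ is linear in
$\alpha$, we may treat each imaginary component separately and take
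$\F=\mathbb C$. Fix the $\alpha$'s and the potentials outside the slices
$1,\dots,L$, with $L$ odd. Consider
\[
P(V)=\det(U_L^TJ\,T_L\cdots T_1X_0)
\]
at $\e=0$. It is a polynomial in the remaining potentials, affine in each,
and its zeros are the antiresonances. Let $P'(V)$ be the $\e$ derivative of
this determinant, including the variations of $U_L^\dagger$ and $X_0$. At
the simple zeros of $P$, $P'$ is a non-zero multiple of $M$.

We first show that $P$ changes sign in the cube $I^{NL}$. Choose an allowed
$n$-independent potential with $\nu\ge2$ open channels, none at threshold,
and with $\Delta\ne0$. Then $g=T^m$ is an interior point of the set of
allowed products of $m$ slices. Split $g=g_c\oplus g_o$ into closed and open
channels. The powers of $g_o$ are bounded, and the powers of any
neighborhood of the identity exhaust ${\rm Sp}(2\nu,\mathbb R)$. Hence, for
any $q$ in that group, $g_c^{\,j}\oplus q$ is an allowed product of $jm$
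slices when $j$ is large.

For generic $X$, choose its basis so that $\nu-1$ columns have no component
along the growing modes of $g_c$. Their open-channel parts form an isotropic
frame $\tilde X$. Define $\tilde U$ in the same way, using the decaying
modes. If $\lambda$ is the product of the growing eigenvalues of $g_c$, then
\[
\lambda^{-j}\det[U^TJ(g_c^{\,j}\oplus q)X]\longrightarrow
{\rm const}\cdot\det(\tilde U^TJq\tilde X),\qquad{\rm const}\ne0 .
\]
The group acts transitively on isotropic frames and $\nu-1\ge1$, so the
right side takes both signs. The law of $(U_L,X_0)$ has a density and does
not depend on $L$. Thus, for $L=jm$ with $j$ large and odd, $P$ changes sign
in the cube with positive probability. Changing one potential at a time then
locates a simple zero. Near it the zero set is a smooth hypersurface, on
which the weight $\delta(D)$ has positive density.

Next, $P$ is almost surely irreducible. Let $e_a$ be the exterior product of
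the first $N$ basis vectors with the $a$th omitted. The part of highest
degree in $V_n$ of the $(N-1)$th exterior power of $T_n(0)$ is
$\pm\sum_ae_ae_a^T\prod_{b\ne a}V_{nb}$. The part of highest degree of $P$
is therefore
\[
\sum_aC_a\prod_{n=1}^L\prod_{b\ne a}V_{nb},
\]
where $C_a$ is a minor of $U_L$ times a minor of $X_0$, and is almost surely
non-zero. This expression is affine in $V_{11}$. The term free of $V_{11}$
is a monomial, and none of its variables divides the coefficient of
$V_{11}$. So the expression is irreducible, and hence so is $P$.

Suppose now that $c=0$. By (\ref{mass}) and translation invariance, $M=0$ at
almost all antiresonances. Then $P'$ vanishes on an open piece of the
hypersurface $P=0$, so $P$ divides $P'$. Since $\deg P'\le\deg P$, the ratio
$P'/P$ is independent of $V$.

Consider a directed path $\Gamma$ through the $L$ slices, with no transverse
step in odd slices and at most one in each even slice. Extract the
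coefficient of $\prod_{x\notin\Gamma}V_x$ from the determinant at non-zero
$\e$. Each odd slice projects onto one $e_a$. A step from row $a$ to row $b$
in an even slice then selects a minor of $(E-h_n-V_n)u_n^\dagger$, and
contributes $\pm(h_n)_{ab}$. Every slice entered in row $a$ also contributes
$(u_n)_{aa}\det u_n^\dagger$. The coefficient is thus
$\pm\exp(\e\sum_\Gamma\alpha_{xy})$ times a non-zero factor which depends on
$\Gamma$ only through its first and last rows. As $P'/P$ is constant, two
such paths with the same ends enclose zero flux. The event that $P$ changes
sign is independent of $\alpha$, so this conclusion holds almost surely.

Let $f_n$ be the flux of the plaquette over an edge of $S$ between slices
$n-1$ and $n$. Moving a transverse step by two slices, and using
stationarity, gives $f_n=-f_{n+1}=f_{n+2}$. Since $f_n$ and $f_{n+2}$ are
independent, $f_n$ is non-random. Then $f_n=f_{n+1}$, and so $f_n=0$.
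Finally, compare a straight path with one winding once around a cycle of
$S$. This shows that the flux of the cycle vanishes too. These loops
generate all others, and the proof is complete.

\medskip
For a uniform magnetic field, $\e=1/\ell_H^2$ in lattice units, and
Eq.~(\ref{main}) reads
\begin{equation}
\frac{\xi(B)}{\xi(0)}=1+c\,\frac{\xi(0)}{\ell_H^2}+o(\ell_H^{-2}),
\qquad c>0 .
\end{equation}
This is the correction left open in Ref.~\cite{LI}. It shows that
delocalization by a weak field does not require a weakly localized regime:
it occurs even when $\xi$ is shorter than a lattice spacing. The quadratic
law of Refs.~\cite{Bou,KM} cannot describe the decay length of a typical
sample as $B\to0$. The cusp is absent from $s_N$, the sum of all exponents,
so it cannot be seen in the Thouless relation to the density of states.

For spin-orbit scattering, Eq.~(\ref{main}) yields an exact relation between
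the two ways of leaving the orthogonal class. Write
$\alpha_{xy}=i\,\mathbf a_{xy}\cdot\boldsymbol\sigma$, and let the law of
the $\mathbf a_{xy}$ be invariant under global rotations. Compare this with
the random magnetic field $\alpha_{xy}=ia^z_{xy}$. At fixed potential, $M$
is an isotropic random vector in the first problem and its $z$ component in
the second. The mean of $|\cos\vartheta|$ over the sphere is $1/2$, so
\begin{equation}
\lim_{\e\to0}\frac{\xi_{\rm so}(\e)-\xi(0)}{\xi_{\rm mag}(\e)-\xi(0)}=2
\end{equation}
whenever the slopes are non-zero. The ratio is independent of the disorder,
the energy and the cross section. If the $\mathbf a_{xy}$ are isotropic in a
plane containing the $z$ axis, it equals $\pi/2$.

The result covers the strips and bars used in finite-size scaling for $d=2$
and $d=3$, including those at critical disorder. For them $\xi(B)$ has no
expansion in powers of $B^2$. We have not shown that the remainder in
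(\ref{main}) is uniform in the cross section, so we make no claim about the
infinite film, where a different power is possible \cite{IS}. Nor does the
proof address the disorder-averaged tails of Ref.~\cite{KE}, or a magnetic
field and spin-orbit scattering acting together.

\end{document}
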